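\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sonic}{\Gamma_{\rm sonic}}
\newcommand{\shock}{\Gamma_{\rm shock}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Dynamic stability of the Prandtl--Meyer reflection]
{Dynamic Stability of the Prandtl--Meyer Reflection\\ for Supersonic Flow past a Solid Ramp}
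\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersonic stream that meets a solid ramp is expected to settle down to the weak oblique shock. For potential flow, this expectation has rested on the existence of a self-similar solution, the Prandtl--Meyer reflection. We prove that this solution is unique and asymptotically stable in the time-dependent problem, for every adiabatic exponent $\gamma>1$, every supersonic Mach number, and every ramp angle below the sonic angle. The competitors are weak solutions that stay near the reflection in amplitude and obey a one-sided condition of Oleinik type. They need not be self-similar, and they may contain arbitrarily many further shocks. The proof rests on a new convexity property of the reflection: $|\x|^2/2-t\Phi$ is convex in space and time.
\end{abstract}
\maketitle

\section{Introduction}

We study the time-dependent flow produced by a uniform supersonic stream that runs into a solid ramp. If the ramp is not too steep, the shock polar offers two steady flows with a straight shock attached to the tip, a weak one and a strong one. Both satisfy the entropy condition. Prandtl \cite{Prandtl} conjectured that the weak one is the one that occurs; see Courant--Friedrichs \cite{CF} for the classical discussion.

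The weak shock is known to persist under steady perturbations (cf. Chen--Zhang--Zhu \cite{CZZ}), but the conjecture is about evolution in time. Elling--Liu \cite{EL} took the uniform stream as initial data for unsteady potential flow. For a range of parameters they constructed a self-similar solution that contains the weak shock near the tip, and hence tends to it on bounded sets. Bae--Chen--Feldman constructed this \emph{Prandtl--Meyer reflection} for all angles below the sonic angle in \cite{BCF1}, and up to the detachment angle in \cite{BCF2}. Chen--Feldman--Xiang \cite{CFX1} proved that its shock is convex.

These theorems concern one special solution. They leave open whether the same data admit other evolutions, and whether a disturbed flow returns to the reflection or leaves it along an unstable mode. The uniqueness theory announced in \cite{CFX2} and \cite[Chapter 1]{BCF2} compares self-similar solutions with each other. Among time-dependent results, Majda's theory of shock fronts \cite{Majda} is local in time. The relative entropy theorem of Elling \cite{Elling} requires a reference solution without shocks. The recent theorem of Chen--Cheng--Vasseur--Wang \cite{CCVW} treats a planar shock of the Euler system within a class of inviscid limits. A long-time theory for the ramp has to deal with a curved shock of arbitrary strength, with two sonic arcs, and with the new shocks into which disturbances steepen.

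The purpose of this paper is to give such a theory for all $\gamma>1$ and all Mach numbers and angles covered by \cite{BCF1}. We work with weak solutions that stay close to the reflection in amplitude and satisfy a one-sided bound on the divergence of the velocity. In this class the reflection is the only solution of the initial-boundary value problem. It attracts every other solution at an algebraic rate, and the steady weak shock is reached in finite time on each bounded set. The precise statement and its limitations are given in \S3.2.

There are two steps. In \S4 we prove an explicit upper bound for the velocity gradient of the reflection. The argument follows the continuity method for convexity of Caffarelli--Friedman \cite{CaF}, with a square-root structure like that of Makar-Limanov \cite{ML}; the new point is an inequality along the shock (see \S4.1). In \S5 we estimate the difference of two solutions one derivative below the energy level. That one-sided bounds control such an estimate is an idea of Oleinik \cite{Oleinik}, developed by Hurd \cite{Hurd} for a class of multidimensional wave equations and by LeFloch--Xin \cite{LX}. We show that the leading shock dissipates our functional whatever its strength (see \S5.3). The bound of \S4 then limits the growth of the functional to $t^{3.96}$, whereas a perturbation of fixed size in the self-similar variables corresponds to $t^4$.

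\section{Mathematical Formulation for the Problem}

Let $\gamma>1$ and $K:=(\gamma-1)/2$. With the Bernoulli constant absorbed in the potential $\Phi$, the equations of potential flow are
\begin{equation}\label{pf}
\der_t\rho+\dv(\rho u)=0,\qquad u=\nabla\Phi,\qquad \der_t\Phi+\tfrac12|u|^2+i(\rho)=0,
\end{equation}
where $c^2=\rho^{\gamma-1}$ is the squared sound speed and $i=c^2/(2K)$. We place the ramp along $\{x_2=0,\ x_1>0\}$. The incoming stream has density $1$ and velocity $u_\infty=M_\infty(\cos\theta_w,-\sin\theta_w)$, with $M_\infty>1$. Its potential is
\[
\Phi_\infty=u_\infty\cdot\x-\big(\tfrac12M_\infty^2+i(1)\big)t .
\]
The gas fills the sector $\cG$ of polar angles in $(0,\pi-\theta_w)$. A \emph{weak solution} on $(t_0,T)$ is a Lipschitz function $\Phi$ such that the density given by Bernoulli's law is positive and
\[
\int_{t_0}^T\!\!\int_\cG(\rho\,\der_t\zeta+\rho u\cdot\nabla\zeta)\,d\x\,dt=0
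\qquad\text{for all }\zeta\in C_c^\infty((t_0,T)\times\R^2).
\]
This includes the slip condition on $\der\cG$. The density is weakly continuous in $t$, so it has a trace at $t_0$.

\begin{problem}[Initial-Boundary Value Problem]\label{P1}
Find a weak solution for $t>0$ with $(\rho,\Phi)=(1,u_\infty\cdot\x)$ at $t=0$.
\end{problem}

For a self-similar solution $\Phi=t\phi(\xi)$, $\xi=\x/t$, we write
\[
\varphi=\phi-\tfrac12|\xi|^2,\qquad V=D\varphi=u-\xi,\qquad H=D^2\phi,\qquad A=c^2I-V\otimes V .
\]
Where $\phi$ is smooth, \eqref{pf} becomes
\begin{equation}\label{ss}
A:H=0,\qquad c^2=-K(2\varphi+|V|^2),
\end{equation}
and $Di=-HV$. The equation is elliptic where $|V|<c$. We identify symmetric matrices with bilinear forms.

Let $\theta_s=\theta_s(M_\infty,\gamma)$ be the sonic angle, and let $0<\theta_w<\theta_s$. The state $\cO$ behind the steady weak shock has velocity $(u_\cO,0)$ and sound speed $c_\cO<u_\cO$. Far from the tip, the stream is reflected by a plane shock parallel to the ramp, with a constant state $\cN$ behind it. A \emph{Prandtl--Meyer reflection} is a self-similar solution of Problem \ref{P1} that equals the incoming stream outside a region
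\[
\Sigma=\{\xi_1>0,\ 0<\xi_2<f(\xi_1)\}.
\]
The graph of $f$ consists of a segment of the weak shock, a curved part $\shock$, and a half-line of the plane shock. Two closed arcs of the sonic circles of $\cO$ and $\cN$ join the ends of $\shock$ to the ramp; we call their union $\sonic$. They cut $\Sigma$ into a region of state $\cO$, which contains $\Sigma\cap\{\xi_1<u_\cO-c_\cO\}$, a bounded region $\Omega$, and a region of state $\cN$.

\begin{problem}[Dynamic Stability Problem]\label{P2}
Decide whether the Prandtl--Meyer reflection is unique among time-dependent solutions of Problem \ref{P1}, and whether perturbed solutions converge to it as $t\to\infty$.
\end{problem}

\section{Results}

We first list what is used from earlier work, and then state our answer to Problem \ref{P2}.

\subsection{Known Results}

Let $v_\infty=M_\infty\sin\theta_w$, and let $\beta$ be the angle between the weak shock and the ramp. By \cite[Lemma 2.1]{BCF1}, the parameters $(M_\infty,\theta_w)$ with $0<\theta_w<\theta_s$ correspond bijectively to the pairs $v_\infty>0$, $0<\beta<\beta_s(v_\infty)$. When $\beta$ varies we use the frame in which $\cN$ is at rest. This is a translation of $\xi$ and does not change $V$, $c$ or $H$. The value $\beta=0$ stands for the plane shock alone, for which $H=0$.

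Fix $v_\infty$ and $\beta_*<\beta_s(v_\infty)$. The reflections constructed in \cite{BCF1,BCF2} are called \emph{admissible}. They have the following properties. Items (K1), (K3) and (K4) are stated in \cite[\S\S3--4]{BCF1}, with full proofs in \cite{BCF2}.

\begin{itemize}
\item[(K1)] The function $f$ is $C^2$ and nondecreasing, and $\phi\in C^{1,1}(\overline\Sigma)$. On $\overline\Omega\setminus\sonic$ the solution and the shock are smooth, and $|V|<c$. Along the whole shock, $\rho>1$ and $V$ points strictly into $\Sigma$.

\item[(K2)] The function $f$ is concave (\cite[\S7.2]{CFX1}).

\item[(K3)] The following bounds are uniform over all admissible solutions with $\beta\le\beta_*$. The solution and the shock are bounded in $C^3$ outside any neighborhood of $\sonic$. Near either sonic arc, let $\phi_0$ and $c_0$ be the potential and the sound speed of the adjacent constant state. Let $c_0-x$ and $y$ be polar coordinates about the center of the arc, with $y=0$ on the ramp, and put $\psi=\phi-\phi_0$. For small $x$, the shock is a Lipschitz graph over $x$, and
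\begin{equation}\label{psix}
0\le\psi_x\le\frac{2-\delta_0}{\gamma+1}\,x\qquad\text{for some }\delta_0>0 .
\end{equation}
The functions $x_0^{-2}\psi(x_0S,\,y_0+\sqrt{x_0}\,T)$ are bounded in $C^{2,\alpha}$ on a ball of fixed radius about $(S,T)=(1,0)$, intersected with the rescaled domain. In particular, $|\der_x^k\der_y^l\psi|\le Cx^{2-k-l/2}$ for $k+l\le2$.

\item[(K4)] Admissible solutions with $\beta\in[0,\beta_*]$ arise as the fixed points of a compact map on a bounded open set. There is no fixed point on the boundary. At $\beta=0$ the only fixed point is the plane shock, and its index is not zero.
\end{itemize}

By (K4) and the Leray--Schauder continuation theorem \cite{LS,Mawhin}, there is a connected set $\mathcal C$ of pairs $(\beta,\phi)$, with $\phi$ admissible, that contains the plane shock and projects onto $[0,\beta_*]$. Convergence in $\mathcal C$ implies uniform convergence of the shocks and of the potentials.

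\subsection{New Results}

Define
\[
\Pi:=I-\frac{K\,V\otimes V}{c^2+K|V|^2}=\Big(I+\frac K{c^2}\,V\otimes V\Big)^{-1}.
\]

\begin{theorem}\label{T1}
For every $\gamma>1$, $M_\infty>1$ and $0<\theta_w<\theta_s$, there is an admissible Prandtl--Meyer reflection $\bar\Phi$ such that
\begin{equation}\label{HP}
H<\Pi\qquad\text{in }\overline\Omega\setminus\sonic .
\end{equation}
In fact, every element of $\mathcal C$ satisfies \eqref{HP}.
\end{theorem}

By identity \eqref{D2Psi} below, \eqref{HP} implies that $|\x|^2/2-t\bar\Phi$ is convex in $(t,\x)$; the kink at the shock has the favorable sign. Since $\operatorname{tr}H=H(V,V)/c^2$, the velocity $\bar u$ of $\bar\Phi$ satisfies
\begin{equation}\label{divbar}
\dv\bar u\le\frac{2}{(\gamma+1)t}.
\end{equation}
This is the expansion rate of a centered rarefaction wave.

Fix such a $\bar\Phi$. Its density is $\bar\rho$, and its shock is $x_2=\bar F(t,x_1):=tf(x_1/t)$. We extend its downstream density and velocity from $\Sigma$ to the upper half-plane by assigning to $\xi$ their values at $(\xi_1^+,\min\{\xi_2,f(\xi_1^+)\})$. The extension $(\rho^+,v)$, regarded as a function of $(t,\x)$, is bounded and has gradient $O(1/t)$.

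\begin{definition}\label{def}
A weak solution $\Phi$ on $(t_0,T)$, where $0\le t_0<T\le\infty$, is a \emph{$\delta$-perturbation} of $\bar\Phi$ if there is a Lipschitz function $F(t,x_1)$, $x_1\ge0$, such that
\begin{itemize}
\item[(a)] $|F-\bar F|\le\delta\bar F$ and $|DF-D\bar F|\le\delta$;
\item[(b)] $\Phi=\Phi_\infty$ outside $\cD=\{x_1>0,\ 0<x_2<F\}$;
\item[(c)] $|\rho-\rho^+|+|u-v|\le\delta$ a.e.\ in $\cD$.
\end{itemize}
It satisfies the \emph{Oleinik condition} with constant $\eps>0$ if, after even reflection of $\Phi$ and $\cD$ across the ramp, $\nabla\rho$ is a Radon measure in $\cD$ and
\begin{equation}\label{E}
\dv u+\eps|\nabla\rho|\le\frac{\Lambda}{t}\quad\text{in }\cD,
\qquad\text{where }\Lambda:=\frac{4}{3\max\{1,K\}} .
\end{equation}
\end{definition}

Condition \eqref{E} puts no limit on compression. On a discontinuity inside $\cD$ it is, for small $\eps$, just the entropy condition. The number and the geometry of such shocks are arbitrary. Since $\Lambda>2/(\gamma+1)$, the bound \eqref{divbar} shows that $\bar\Phi$ itself satisfies \eqref{E} for small $\eps$. So do its time translates $\bar\Phi(t+\tau,\x)$, $\tau>0$, which are $\delta$-perturbations for large $t_0$. Every $\delta$-perturbation with $t_0=0$ solves Problem \ref{P1}.

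\begin{theorem}\label{T2}
Let $\gamma>1$, $M_\infty>1$ and $0<\theta_w<\theta_s$. Let $\bar\Phi$ be as in Theorem \ref{T1}, and let $\eps>0$. There is $\delta>0$ such that every $\delta$-perturbation $\Phi$ of $\bar\Phi$ on $(t_0,T)$ that satisfies \eqref{E} has the following properties.
\begin{itemize}
\item[\rm(i)] {\rm(Uniqueness)} If $t_0=0$, then $\Phi=\bar\Phi$.
\item[\rm(ii)] {\rm(Asymptotic stability)} If $t_0>0$, put
\[
\varrho:=\frac1{t_0}\Big(\sup_\x|\Phi-\bar\Phi|(t_0,\x)+\sup_{x_1}\int|\rho-\bar\rho|(t_0,\x)\,dx_2\Big).
\]
For every $R$ there is a constant $C_R$, depending only on $\bar\Phi$, $\eps$ and $R$, such that
\[
\frac{|\Phi-\bar\Phi|+|F-\bar F|}{t}\le C_R\,\varrho^{1/2}\Big(\frac{t_0}{t}\Big)^{1/100}
\qquad\text{for }t_0<t<T,\ \ 0\le x_1\le Rt .
\]
\item[\rm(iii)] {\rm(Selection of the weak shock)} In the region $x_1<\frac12(u_\cO-c_\cO)(t-t_0)$, the solution $\Phi$ coincides with the steady weak shock solution.
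\end{itemize}
\end{theorem}

\begin{remark}
No smallness of the shock or of the ramp angle is assumed, and the perturbation need not decay along the ramp. On the other hand, Theorem \ref{T2} is a statement about a class of solutions, like other weak--strong stability theorems. Conditions (a)--(c) and \eqref{E} are assumed on all of $(t_0,T)$. We do not prove that general perturbed data generate a global solution in this class, and we say nothing about solutions far from $\bar\Phi$. The exponent $\gamma=1$ and the angles between the sonic and the detachment angle are not treated.
\end{remark}

\section{Proof of Theorem \ref{T1}}

We show that \eqref{HP} cannot be lost along $\mathcal C$: not on the shock, not near the sonic arcs, and not in the interior.

\subsection{An Inequality along the Shock}

The notation introduced here is local to this subsection, except for $n,\tau,h,q,g$ and $\sigma$. Use the frame in which the incoming gas is at rest. Let $n$ be the unit normal of the shock pointing upstream, and let $\tau$ be its rotation by $\pi/2$. A prime denotes the arclength derivative in the direction $\tau$. Write $\xi=hn+y\tau$, and let $k$ be the curvature. By (K2), $k\ge0$. We have
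\[
n'=k\tau,\qquad \tau'=-kn,\qquad h'=ky,\qquad y'=1-kh .
\]
Behind the shock, $u=gn$ and $V=-qn-y\tau$, where $q>0$ and $g=h-q>0$. With $c_\infty$ the upstream sound speed, the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
\sigma:=\frac1\rho=\frac qh\in(0,1),\qquad K(h^2-q^2)=c^2-c_\infty^2=c^2(1-\sigma^{2K}).
\end{equation}
They determine $q$, $g$ and $c$ as functions of $h$. From $1-\sigma^{2K}\le2K\log(1/\sigma)\le K(1/\sigma-\sigma)$ and $\sigma^{-2K}-1>K(1-\sigma^2)$ we obtain
\begin{equation}\label{qh}
qh\le c^2,\qquad h>c_\infty .
\end{equation}
Set
\[
d=c^2-q^2,\qquad p=q+\frac{c^2}h,\qquad j=1-\frac{c^2}{h^2},\qquad s=\frac{py}{d},\qquad \ell=\tau+sn .
\]
Differentiating \eqref{RH} gives $q_h=q(c^2-h^2)/(hd)$, and so $g_h=gp/d$. Hence $H\tau=u'=kg\,\ell$. Together with $A:H=0$, this yields
\begin{equation}\label{Hshock}
H=\alpha(\ell\otimes\ell-\vartheta\,n\otimes n),\qquad \alpha=kg,\qquad
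\vartheta=\frac{A(\ell,\ell)}{d}=\frac{c^2}d-\frac{c^2jy^2}{d^2}.
\end{equation}
We used $y+qs=c^2(1+\sigma)y/d$ and $p^2-c^2(1+\sigma)^2=-dj$. Since $y^2<d$ at a point where $|V|<c$, we have $\vartheta\ge\min\{1,c^2/h^2\}>0$ there.

\begin{lemma}\label{Lshock}
Suppose that $He=\Pi e$ for some $e\ne0$ at a point of $\shock\setminus\sonic$. Then $\det(\Pi e,H'e)>0$ at that point.
\end{lemma}

\begin{proof}
Since $H(e,e)=\Pi(e,e)>0$, formula \eqref{Hshock} shows that $k>0$ and $\ell\cdot e\ne0$. Normalize $\ell\cdot e=1$, and put $\eta=e\cdot n$. Then
\[
U:=\Pi e=He=\alpha(\ell-\vartheta\eta\,n).
\]

{\bf 1.} We have $\ell'=(s'-k(1+s^2))n+sk\ell$ and $n'=k(\ell-sn)$, and $\det(n,\ell)=1$. The term of $H'e$ that contains $\alpha'$ is parallel to $U$. Expanding the other terms in the basis $(n,\ell)$, we find $\det(U,H'e)=\alpha^2S$, where
\begin{equation}\label{S}
S=\big(k(1+s^2+\vartheta)-s'\big)\lambda+(\vartheta'-4\vartheta sk)\eta,\qquad \lambda:=1+\vartheta\eta^2 .
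\end{equation}

{\bf 2.} Rescale all velocities so that $c=1$ at the point. At this point, define
\[
a=qh,\quad \mu=\frac{y^2}d,\quad \Theta=1-j\mu=d\vartheta,\quad B=\frac{K(1-\sigma^2)}d,\quad Q=B+\frac jd,\quad z=s\eta .
\]
Then $0<a\le1$ and $0\le\mu<1$. Moreover,
\[
d=1-a\sigma,\qquad aj=a-\sigma,\qquad p=\frac{1+a}h,\qquad pg=d+aj .
\]
By \eqref{RH}, $dQ=1-c_\infty^2/h^2$, which lies in $(0,1)$ by \eqref{qh}. We also set
\[
N:=ajQ+d(h^{-2}-B)=(1+\sigma)\big(1-\sigma-(1-a)Q\big).
\]
Since $(1-a)Q\le dQ<1$, we have
\begin{equation}\label{Npos}
1+\sigma+\mu N>0 .
\end{equation}

The derivatives with respect to $h$ at the point are
\begin{gather*}
(c^2)_h=2Bh,\qquad q_h=-\frac{aj}d,\qquad d_h=2Bh+\frac{2aqj}d,\\
p_h=2B-\frac{aj}d-\frac1{h^2},\qquad j_h=\frac2h\Big(\frac1{h^2}-B\Big).
\end{gather*}
Substitution gives
\begin{equation}\label{ids}
\begin{aligned}
p\,d_h-d\,p_h&=N+\frac{p^2aj}{d}+B(1+a)(1+\sigma),\\
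d_h-d\,(c^2)_h&=\frac{2p}{1+a}\,a^2Q,\\
j\,d_h-d\,j_h&=\frac{2p}{1+a}\Big(jBh^2+\frac{a^2j^2}d-d(h^{-2}-B)\Big).
\end{aligned}
\end{equation}

{\bf 3.} The relation $e=\Pi^{-1}U=U+K(U\cdot V)V$ determines the curvature. Its scalar product with $n$ reads
\[
\eta\big(1+\alpha\vartheta(1+Kq^2)\big)=\alpha\big(s+Kq(y+qs)\big).
\]
Thus $\eta$ has the sign of $y$, and $z\ge0$. Its scalar product with $\ell$ reads
\[
\frac1\alpha=1+s^2-\vartheta z+K(y+qs)(y+qs-q\vartheta\eta).
\]
Multiply by $pg$, and use $y+qs=(1+\sigma)y/d$ and $y\eta=zd/p$. This gives
\begin{equation}\label{pk}
\frac pk=d+aj+\mu\Big(p^2+\frac{p^2aj}d+B(1+a)(1+\sigma)\Big)-\Theta z(1+aQ).
\end{equation}
Dividing by $p^2$, we also have
\begin{equation}\label{pk2}
\frac1p\Big(\frac1k-h\Big)=-\frac a{1+a}+\mu\Big(1+\frac{aj}d+\frac{Bh^2(1+\sigma)}{1+a}\Big)-\frac{\Theta z(1+aQ)}{p^2}.
\end{equation}

{\bf 4.} Both $s$ and $\vartheta$ are functions of $(h,y)$. We differentiate them using $h'=ky$ and $y'=1-kh$. Then \eqref{S} becomes $dS/k=\lambda T_1-zT_2$, with
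\begin{align*}
T_1&=d+p^2\mu+\Theta+ph+\mu(p\,d_h-d\,p_h)-\frac pk,\\
T_2&=4\Theta+\frac1p\Big[\Theta\big(d_h-d\,(c^2)_h\big)-\mu(j\,d_h-d\,j_h)+2j\Big(\frac1k-h\Big)\Big].
\end{align*}
By \eqref{ids}--\eqref{pk2}, and since $\sigma h^2=a$,
\begin{align*}
T_1&=1+\sigma+\Theta+\mu N+\Theta z(1+aQ),\\
T_2&=2+2\Theta+\frac{2}{1+a}\big(a^2Q\Theta+\mu N-aj\big)-\frac{2j\Theta z(1+aQ)}{p^2}.
\end{align*}
With $\hat z=z/(1+a)$, we conclude that
\begin{equation}\label{key}
\frac{dS}k=(1+\sigma+\mu N)(\lambda-2\hat z)+\Theta\,T_3,
\end{equation}
where
\[
T_3=(1+z)\lambda-2z+aQz\Big(\lambda-\frac{2a}{1+a}\Big)+2(h^2-1)(1+aQ)\hat z^2 .
\]

{\bf 5.} We claim that $\lambda\ge1+\hat z^2$. If $y=0$, then $z=0$. Otherwise $\vartheta\eta^2=\hat z^2\Theta h^2/\mu$, and $\Theta h^2=\mu+(1-\mu)h^2\ge\mu$. This proves the claim. By \eqref{Npos}, the first term in \eqref{key} is therefore nonnegative.

In $T_3$ we use $\lambda\ge1+\hat z^2$ and $h^2=a/\sigma\ge a$ to obtain
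\[
T_3\ge(1+\hat z)(1-\hat z)^2+a\hat z(\hat z^2+2\hat z-1)+aQ\hat z\big((1-a)(1-\hat z)^2+2a\hat z^2\big).
\]
The last term is nonnegative. If $\hat z\ge\frac12$, the first term is nonnegative and the second is positive. If $0\le\hat z<\frac12$, the first exceeds $\frac38$ and the second is at least $-\frac18$. Hence $T_3>0$, and $S>0$.
\end{proof}

\subsection{Estimate near the Sonic Arcs}

\begin{lemma}\label{Lsonic}
There is $x_*>0$ such that, for all admissible solutions with $\beta\le\beta_*$, we have $H<\Pi$ at the points of $\overline\Omega$ with $0<x<x_*$ near either sonic arc.
\end{lemma}

\begin{proof}
Let $e_r$ be the radial unit vector. By (K3),
\[
H=\psi_{xx}\,e_r\otimes e_r+O(\sqrt x),\qquad \det H=O(x),\qquad
\Pi=I-\frac{\gamma-1}{\gamma+1}\,e_r\otimes e_r+O(x).
\]
Let $L_*$ be the limit, as $x_*\to0$, of the supremum of $\psi_{xx}$ over $\{x<x_*\}$ and over all the solutions. It is finite. It suffices to show that $L_*<2/(\gamma+1)$, and we may assume that $L_*>0$.

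Near the endpoints of $\shock$, the state is close to $\cO$ or $\cN$. Hence $\sigma$ stays away from $1$, and $d\ge c^2(1-\sigma)$ stays away from $0$. So $s$, $\vartheta$ and $1/\vartheta$ in \eqref{Hshock} are uniformly bounded. Since $\det H=-\alpha^2\vartheta$ on the shock, we get $\alpha=O(\sqrt x)$. Thus
\begin{equation}\label{onshock}
\psi_{xx}=O(\sqrt x)\qquad\text{on }\shock .
\end{equation}

Choose solutions $\psi^{(k)}$ and points $(x_k,y_k)$ with $x_k\to0$ and $\psi^{(k)}_{xx}(x_k,y_k)\to L_*$. Extend $\psi^{(k)}$ evenly across the ramp, and consider $x_k^{-2}\psi^{(k)}(x_kS,\,y_k+\sqrt{x_k}\,T)$. The shock is a Lipschitz graph over $x$, so along a subsequence the domains converge to $\{S>0,\ T<T_+\}$ with $0\le T_+\le\infty$. The H\"older bound in (K3) and \eqref{onshock} exclude $T_+=0$. A further subsequence converges in $C^2_{\rm loc}$ to a function $\hat\psi$.

By (K3), equation \eqref{ss} has the form
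\[
c_0\big(2x-(\gamma+1)\psi_x\big)\psi_{xx}+\psi_{yy}-c_0\psi_x=O(x^2).
\]
Hence, with $c_0$ now denoting the limit of the sound speeds,
\[
b\,\hat\psi_{SS}+c_0^{-1}\hat\psi_{TT}-\hat\psi_S=0,\qquad b:=2S-(\gamma+1)\hat\psi_S\ge\delta_0S .
\]
This equation is elliptic, so $\hat\psi$ is smooth. Differentiating twice in $S$, we see that $L=\hat\psi_{SS}$ satisfies
\[
b\,L_{SS}+c_0^{-1}L_{TT}+3\big(1-(\gamma+1)L\big)L_S=0 .
\]
Now $L\le L_*$, with equality at the interior point $(1,0)$. By the strong maximum principle, $L\equiv L_*$. By \eqref{psix}, $\hat\psi_S\to0$ as $S\to0$, so $\hat\psi_S=L_*S$. Then \eqref{psix} gives $L_*\le(2-\delta_0)/(\gamma+1)$.
\end{proof}

\subsection{Strict Convexity}

\begin{lemma}\label{Lstrict}
If an admissible solution satisfies $H\le\Pi$ in $\overline\Omega\setminus\sonic$, then it satisfies \eqref{HP}.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\Psi(t,\x)=|\x|^2/2-t\Phi=-t^2\varphi(\x/t)$. For a constant vector $Y=(Y_0,Y')\in\R^{1+2}$, put
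\[
e(\xi)=Y_0\xi-Y',\qquad U(\xi)=Y_0u(\xi)-Y'=e+Y_0V .
\]
By Bernoulli's law,
\begin{equation}\label{D2Psi}
\cJ(\xi):=D^2\Psi(1,\xi)(Y,Y)=|e+Y_0V|^2+\frac{c^2}{K}Y_0^2-H(e,e).
\end{equation}
For given $e$, the minimum over $Y_0$ equals $(\Pi-H)(e,e)$, and at the minimum $U=\Pi e$. So the hypothesis says that $D^2\Psi\ge0$.

Suppose that $\Pi-H$ is singular at $\xi_*\in\overline\Omega\setminus\sonic$. Then we can fix $Y$ so that $\cJ(\xi_*)=0$, $e(\xi_*)\ne0$, and $He=\Pi e=U$ at $\xi_*$. Let
\[
J(\xi):=Y\cdot D\Psi(1,\xi)=-2Y_0\varphi+e\cdot V .
\]
Direct differentiation gives
\begin{equation}\label{Jids}
DJ=He-U,\qquad \cJ=Y_0J-e\cdot DJ,\qquad D\cJ=-(D^2J)\,e .
\end{equation}
The vector $DJ$ is the spatial part of $(D^2\Psi)Y$, and $J=D^2\Psi(Y,(1,\xi))$ by homogeneity. Since $D^2\Psi\ge0$, the Cauchy--Schwarz inequality gives, near $\xi_*$,
\begin{equation}\label{CS}
|J|+|DJ|\le C\sqrt{\cJ}.
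\end{equation}

Equation \eqref{ss} is invariant under translations and under $\varphi\mapsto\lambda^2\varphi(\cdot/\lambda)$. Hence $-\Psi(1+\epsilon Y_0,\,\xi+\epsilon Y')$ solves \eqref{ss}, in place of $\varphi$, for all small $\epsilon$. We differentiate once and twice at $\epsilon=0$. As the equation is linear in the second derivatives, we obtain
\begin{align}
|A:D^2J|&\le C(|J|+|DJ|),\label{J1}\\
|A:D^2\cJ|&\le C(\cJ+|D\cJ|)+C(|J|+|DJ|)(|J|+|DJ|+|D^2J|).\label{J2}
\end{align}

{\bf 2.} Let $\xi_*$ lie in $\Omega$ or on the ramp. In the second case we reflect $\varphi$ evenly, so that $\xi_*$ becomes an interior point. Since $A>0$ and $e\neq0$, a symmetric $2\times2$ matrix $M$ is determined by $Me$ and $A:M$. By \eqref{Jids}--\eqref{J1}, $|D^2J|\le C(|D\cJ|+\sqrt\cJ)$. Then \eqref{J2} gives
\[
A:D^2\cJ\le C(\cJ+|D\cJ|),
\]
and the strong maximum principle shows that $\cJ\equiv0$ near $\xi_*$. Thus the set where $\Pi-H$ is singular is both open and closed in the union of $\Omega$ and its open side on the ramp. This union is connected. By Lemma \ref{Lsonic} the set is not the whole union, so it is empty.

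{\bf 3.} Let $\xi_*\in\shock$, and put $M=D^2J(\xi_*)$. By \eqref{CS} and \eqref{J1}, $A:M=0$. Along the shock, $e'=Y_0\tau$ and $U'=Y_0H\tau$. So the first identity in \eqref{Jids} gives $M\tau=H'e$.

Since $\cJ$ has a minimum at $\xi_*$, its tangential derivative vanishes, that is, $M(\tau,e)=0$. Thus $M\tau=\varsigma\,e^\perp$ for some number $\varsigma$, where $e^\perp$ is the rotation of $e$ by $\pi/2$. We have
\[
\varsigma\,\Pi(e,e)=\det(\Pi e,H'e),
\]
so $\varsigma>0$ by Lemma \ref{Lshock}. Solving $A:M=0$ for $M(n,n)$, we find
\[
\der_n\cJ=-M(n,e)=\varsigma\,\frac{A(e^\perp,e^\perp)}{A(n,n)}>0 .
\]
As $n$ points out of $\Omega$, $\cJ$ is negative at nearby points of $\Omega$. This contradicts $D^2\Psi\ge0$.
\end{proof}

\subsection{Completion of the Proof}

Let $\mathcal C_+$ be the set of elements of $\mathcal C$ that satisfy \eqref{HP}. It contains the plane shock. Let $(\beta_k,\phi_k)\to(\beta,\phi)$ in $\mathcal C$. By (K3), $H_k(\xi_k)\to H(\xi)$ and $\Pi_k(\xi_k)\to\Pi(\xi)$ whenever $\xi_k\in\overline\Omega_k$ tends to $\xi\in\overline\Omega\setminus\sonic$.

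If the sequence lies in $\mathcal C_+$, then $H\le\Pi$, and the limit lies in $\mathcal C_+$ by Lemma \ref{Lstrict}. Suppose instead that no term of the sequence lies in $\mathcal C_+$. Choose points $\xi_k$ at which \eqref{HP} fails. By Lemma \ref{Lsonic} they stay away from the sonic arcs, so \eqref{HP} fails for the limit too.

Hence $\mathcal C_+$ is closed and open in $\mathcal C$, and $\mathcal C_+=\mathcal C$. Since $v_\infty>0$ and $\beta_*<\beta_s(v_\infty)$ were arbitrary, Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}

We first let $t_0>0$, and by scaling we take $t_0=1$. Constants $C$ depend only on $\bar\Phi$ and $\eps$, and $\delta$ is small in terms of them. Note that $\varrho\le C$ by (a)--(c).

Extend $\Phi$ and $\bar\Phi$ by $\Phi_\infty$ to the half-plane $\{x_2>0\}$, and then evenly in $x_2$. Reflect $v$ as a velocity; it remains Lipschitz because $v_2=0$ on $\{x_2=0\}$. Put
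\[
w=\Phi-\bar\Phi,\qquad r=\rho-\bar\rho,\qquad m=\rho u-\bar\rho\bar u,\qquad X=\der_t+v\cdot\nabla .
\]
The functions $w$, $r$ and $m$ vanish outside
\[
\cS:=\{x_1>0,\ |x_2|\le(1+\delta)\bar F\}.
\]
Subtracting the two weak formulations gives $\der_tr+\dv m=0$ in $(1,T)\times\R^2$.

Let $F_*=\min\{F,\bar F\}$, and let $\cD_*=\{x_1>0,\ |x_2|<F_*\}$ be the region behind both fronts. In $\cD_*$ we have $\bar u=v$, and the following relations are exact:
\begin{equation}\label{diff}
m=rv+\rho\nabla w,\qquad \der_tw+\frac{u+v}2\cdot\nabla w+\kappa r=0,\qquad
\kappa:=\frac{i(\rho)-i(\bar\rho)}{\rho-\bar\rho}.
\end{equation}
Here $\kappa$ is a smooth, positive, symmetric function of $(\rho,\bar\rho)$.

\subsection{The Displacement Field}

We shall write $r$ as a divergence, in the manner of the Lagrangian displacement of linear acoustics. First we remove the mass of each vertical column. Let $M(x_1)=\int r(1,\x)\,dx_2$. It vanishes for $x_1<0$, and $|M|\le C\min\{\varrho,f(x_1)\}$ for $x_1>0$.

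Fix a smooth, odd, nondecreasing function $G$ with $G=\frac12$ on $[\frac12,\infty)$. With $\hat G=G(x_2/\bar F)$ and $\hat M=M(x_1-u_\cO(t-1))$, define
\[
r_0=\hat M\,\der_2\hat G,\qquad m_0=\hat M\big(u_\cO\,\der_2\hat G,\ -(\der_t+u_\cO\der_1)\hat G\big).
\]
Then $\der_tr_0+\dv m_0=0$. Both $r_0$ and $m_0$ are supported in $\{x_1\ge u_\cO(t-1),\ |x_2|\le\bar F/2\}$. Since $f$ is concave and nondecreasing, on this set $\bar F\ge f(x_1)$ and $\bar F\ge f(u_\cO)(t-1)$. Therefore
\begin{equation}\label{r0}
|r_0|+|m_0|\le C,\qquad \int\big(r_0^2+|m_0|^2\big)\,dx_2\le\frac{C\varrho^2}{t-1}.
\end{equation}

At $t=1$, the function $r-r_0$ has zero integral on each vertical line. So the field
\[
Z_0:=\Big(0,\ \int_{-\infty}^{x_2}(r_0-r)(1,x_1,s)\,ds\Big)
\]
vanishes outside $\cS$, and it satisfies $|Z_0|\le C\varrho$ and $\dv Z_0=(r_0-r)(1,\cdot)$. Define $Z$ by integrating the linear equation
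\begin{equation}\label{Zeq}
XZ+(\dv v)Z-(Z\cdot\nabla)v=(m-m_0)-(r-r_0)v,\qquad Z(1,\cdot)=Z_0,
\end{equation}
along the particle paths of $v$. Then $Z$ and $XZ$ are bounded on bounded time intervals.

The divergence of the left side of \eqref{Zeq} is $\der_t\dv Z+\dv(v\dv Z)$. The divergence of the right side is the same expression with $r_0-r$ in place of $\dv Z$. Hence
\begin{equation}\label{divZ}
\dv Z=r_0-r .
\end{equation}
This argument is valid for any smooth $v$, and \eqref{divZ} follows for Lipschitz $v$ by approximation. By \eqref{diff}, we have in $\cD_*$
\begin{equation}\label{sys}
\begin{aligned}
XZ+(\dv v)Z-(Z\cdot\nabla)v&=\rho\nabla w+r_0v-m_0,\\
\der_tw+\tfrac12(u+v)\cdot\nabla w&=\kappa\dv Z-\kappa r_0 .
\end{aligned}
\end{equation}

\subsection{The Energy Inequality behind the Fronts}

Let $a_1=1/(\rho\bar\rho)$ and $a_2=1/(\kappa\bar\rho)$, and define
\[
\cE=\tfrac12\big(a_1|Z|^2+a_2w^2\big),\qquad
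\cQ=\tfrac12a_1|Z|^2v+\tfrac14a_2w^2(u+v)-\frac{wZ}{\bar\rho}.
\]
With $\bar c$ the sound speed of $\bar\Phi$, we have $a_1=\bar\rho^{-2}+O(\delta)$ and $a_2=\bar c^{-2}+O(\delta)$.

\begin{lemma}\label{Lenergy}
In the sense of distributions in $\cD_*$,
\[
\der_t\cE+\dv\cQ\le\Big(\frac43+\frac{3+\sqrt5}{2}\,\mathbf 1_\Omega+C\delta\Big)\frac{\cE}{t}+C\big(|r_0|+|m_0|\big)\sqrt\cE ,
\]
where $\mathbf 1_\Omega$ is the indicator function of the set where $(x_1,|x_2|)/t\in\Omega$.
\end{lemma}

\begin{proof}
{\bf 1.} By \eqref{E}, $\mu:=\Lambda/t-\dv u$ is a nonnegative measure and $|\nabla\rho|\le\mu/\eps$. We write $o_\delta$ for any measure whose total variation is bounded by $C\delta(1/t+\mu)$. For a bounded function $b$ and a bounded field $W$, mollification of $b$ gives
\begin{equation}\label{prod}
|\dv(bW)|\le\|b\|_\infty|\dv W|+\|W\|_\infty|\nabla b| .
\end{equation}
In particular, $|\der_t\rho|\le C(1/t+\mu)$, so $\rho\in BV_{\rm loc}(\cD_*)$. The continuity equation can be written as
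\[
X\rho+\bar\rho\dv u=-\nabla w\cdot\nabla\bar\rho-r\dv v-\dv(r\nabla w).
\]
Since $|r|+|\nabla w|\le\delta$, \eqref{prod} shows that $X\rho=-\bar\rho\dv u+o_\delta$. Also, $X\bar\rho=-\bar\rho\dv v$.

In the chain rule for $a_1$ and $a_2$ we may evaluate the partial derivatives at $(\bar\rho,\bar\rho)$, with an error $o_\delta$. At that point, both partial derivatives of $\log\kappa$ equal $(K-\frac12)/\bar\rho$. By \eqref{prod}, we also have $\dv(a_2\nabla w)=\bar c^{-2}\dv(u-v)+o_\delta$. It follows that
\begin{align*}
Xa_1-a_1\dv v&=\bar\rho^{-2}\dv u+o_\delta,\\
\der_ta_2+\tfrac12\dv\big(a_2(u+v)\big)&=\bar c^{-2}\big(K\dv u+(1+K)\dv v\big)+o_\delta .
\end{align*}
Insert $\dv u=\Lambda/t-\mu$. For small $\delta$, the terms with $-\mu$ absorb the $\mu$-part of the errors. Thus
\begin{equation}\label{coef}
\begin{aligned}
Xa_1-a_1\dv v&\le\bar\rho^{-2}\Lambda/t+C\delta/t,\\
\der_ta_2+\tfrac12\dv\big(a_2(u+v)\big)&\le\bar c^{-2}\big(K\Lambda/t+(1+K)\dv v\big)+C\delta/t .
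\end{aligned}
\end{equation}

{\bf 2.} Multiply the equations \eqref{sys} by $a_1Z$ and $a_2w$, and add. The coupling terms combine to $\dv(wZ)/\bar\rho$. Formally, we get
\begin{align*}
\der_t\cE+\dv\cQ={}&\tfrac12|Z|^2(Xa_1-a_1\dv v)+\tfrac12w^2\Big(\der_ta_2+\tfrac12\dv\big(a_2(u+v)\big)\Big)\\
&+a_1\,Z\cdot(Z\cdot\nabla)v+\frac{wZ\cdot\nabla\bar\rho}{\bar\rho^2}
+a_1Z\cdot(r_0v-m_0)-\frac{r_0w}{\bar\rho}.
\end{align*}
The product rules that involve $w$ are legitimate, because $w$ and $\bar\rho$ are Lipschitz and $\dv Z$ is bounded. For the term $a_1|Z|^2$, mollify $a_1$. The commutator of $X$ with the mollification tends to zero in $L^1_{\rm loc}$, since $v$ is Lipschitz, and $|Z|^2$ and $X|Z|^2$ are bounded. So the identity holds as an inequality once the two measures in its first line are replaced by their upper bounds \eqref{coef}.

{\bf 3.} Put $\tilde Z=Z/\bar\rho$, $\tilde w=w/\bar c$, and $L=V/\bar c$. For the self-similar solution,
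\[
t\nabla v=H,\qquad t\dv v=H(L,L),\qquad t\nabla\bar\rho/\bar\rho=-HL/\bar c .
\]
The terms with $\Lambda$ contribute at most $\max\{1,K\}\Lambda(1+C\delta)\cE/t=\frac43(1+C\delta)\cE/t$. Up to $C\delta\cE/t$, the terms with derivatives of $v$ and $\bar\rho$ add up to $P(H)/t$, where
\begin{align*}
P(H)&=H(\tilde Z,\tilde Z)-\tilde w\,H(\tilde Z,L)+\frac{1+K}2\,\tilde w^2H(L,L)\\
&=H\Big(\tilde Z-\frac{\tilde w}2L,\ \tilde Z-\frac{\tilde w}2L\Big)+\frac{1+2K}4\,\tilde w^2H(L,L).
\end{align*}
Outside $\Omega$ and its mirror image, $H=0$. Inside, the second expression and Theorem \ref{T1} give $P(H)\le P(\Pi)$. There $|L|\le1$, so $\Pi\le I$, $|\Pi L|\le1$, and $\Pi(L,L)\le1/(1+K)$. Hence
\[
P(\Pi)\le|\tilde Z|^2+|\tilde w||\tilde Z|+\tfrac12\tilde w^2\le\frac{3+\sqrt5}{4}\big(|\tilde Z|^2+\tilde w^2\big)
\le\Big(\frac{3+\sqrt5}2+C\delta\Big)\cE .\qedhere
\]
\end{proof}

\subsection{Dissipation at the Leading Shock}

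For small $\eta>0$, let $\chi_\eta=\min\{1,(F_*-|x_2|)/\eta\}$ in $\cD_*$, and $\chi_\eta=0$ elsewhere. Its gradient is supported in the layer $\mathcal L_\eta=\{0<F_*-|x_2|<\eta\}$. For a point $(t,\x)$, let $\mathbf y$ be the position at time $1$ of the particle path of $v$ through it, and put
\[
b(t,\x)=|Z_0(\mathbf y)|+|w(1,\mathbf y)| .
\]

\begin{lemma}\label{Lfront}
Almost everywhere in $\mathcal L_\eta$,
\[
\cE\,\der_t\chi_\eta+\cQ\cdot\nabla\chi_\eta\le\frac C\eta\,(\eta^2+b^2),
\]
and $b=0$ there for $t>2$. Each particle path spends a time at most $C\eta$ in $\mathcal L_\eta$.
\end{lemma}

\begin{proof}
By symmetry, let $x_2>0$. Let $n,h,q,g,\sigma$ and $\bar c$ be the quantities of \S4.1 at the point $\xi$ of the shock of $\bar\Phi$ with abscissa $x_1/t$. They are bounded, and $q$, $g$, $\sigma$ and $1-\sigma$ are bounded below by $1/C$. At that point,
\begin{equation}\label{normal}
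D(\bar F-x_2)=\sqrt{1+f'^2}\;(\xi\cdot n,\,-n),\qquad (\xi-v)\cdot n=q,\qquad v-u_\infty=gn .
\end{equation}

{\bf 1.} Consider the zone $|x_2-\bar F|\le\delta\bar F+\eta$. By \eqref{normal} and (a), we have $X(\tilde F-x_2)\ge1/C$ in this zone, for each of the functions $\tilde F=F$, $\bar F$, $F_*$, $(1+\delta)\bar F$. So a particle path crosses each of these surfaces at most once, and downward. It spends a time at most $C\eta$ in $\mathcal L_\eta$, and it cannot enter $\mathcal L_\eta$ from below or leave $\cS$. In particular, $Z=0$ outside $\cS$.

Now take a path that is in $\mathcal L_\eta$ at time $t$. It has been in the zone ever since it entered $\cS$, or since time $1$ if it started in $\cS$. This time span is at most $C(\delta t+\eta)$. If $b\ne0$, the path started in $\cS$, and so $t\le2$.

During the time span, $\x/t$ changes by $O(\delta+\eta)$, and so do $n$, $q$ and $g$. Since $|\nabla v|\le C/t$, the propagator of the homogeneous equation \eqref{Zeq} is $I+O(\delta+\eta)$. We take $\eta\le\delta$.

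{\bf 2.} Above both fronts, $Xw$ and the right side of \eqref{Zeq} vanish. In $\mathcal L_\eta$ they are bounded. Between the fronts, one solution is the incoming stream, and the state of the other is within $C\delta$ of $(\rho^+,v)$. Let $\varsigma=1$ if the front of $\Phi$ is met first, and $\varsigma=-1$ otherwise. Between the fronts, \eqref{normal} gives
\[
m-rv=\varsigma\big(\rho^+v-u_\infty-(\rho^+-1)v\big)+O(\delta)=\varsigma gn+O(\delta).
\]
Also $Dw=\varsigma g\,(-\xi\cdot n,\,n)+O(\delta)$ there, so $Xw=-\varsigma gq+O(\delta)$. If the path has spent the time $\Delta$ between the fronts, then
\[
Z=\varsigma\Delta\,\big(gn+O(\delta)\big)+O(\eta+b),\qquad w=-\varsigma\Delta\,\big(gq+O(\delta)\big)+O(\eta+b).
\]
Therefore, almost everywhere in $\mathcal L_\eta$,
\begin{equation}\label{Zw}
Z=-\frac wq\,n+O(\delta|w|+\eta+b).
\end{equation}

{\bf 3.} By \eqref{normal} and (a), in $\mathcal L_\eta$ we have
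\[
\eta\big(\cE\,\der_t\chi_\eta+\cQ\cdot\nabla\chi_\eta\big)=\sqrt{1+f'^2}\,\big(q\,\cE+\sigma wZ\cdot n\big)+O(\delta)\,\cE .
\]
For $Z=-wn/q$, and with $a_1=\sigma^2$ and $a_2=\bar c^{-2}$, the bracket on the right equals
\[
\frac{w^2}{2q}\Big(\sigma^2+\frac{q^2}{\bar c^2}-2\sigma\Big)\le-\frac{\sigma(1-\sigma)}{2q}\,w^2 ,
\]
because $q^2=\sigma qh\le\sigma\bar c^2$ by \eqref{qh}. This negative term absorbs all errors of size $\delta w^2$. By Young's inequality it also absorbs the mixed terms coming from \eqref{Zw}, at the cost of $C(\eta^2+b^2)$.
\end{proof}

\subsection{Completion of the Proof}

For a Lipschitz weight $\zeta(t,x_1)\ge0$, let
\[
E(t)=\int_{\cD_*(t)}\zeta\,\cE\,d\x .
\]
We test Lemma \ref{Lenergy} with $\zeta\chi_\eta$, which vanishes on $\der\cD_*$, and let $\eta\to0$. In Lemma \ref{Lfront}, the term with $\eta^2$ disappears in the limit. The term with $b^2$ is estimated by passing to the coordinate $\mathbf y$, whose Jacobian is bounded above and below for $t\le2$. Its total contribution is at most
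\begin{equation}\label{berr}
C\int_{\cS(1)}\zeta^*(\mathbf y)\big(|Z_0|^2+w(1,\cdot)^2\big)\,d\mathbf y,
\end{equation}
where $\zeta^*(\mathbf y)$ is the maximum of $\zeta$, for $1\le t\le2$, along the path that starts at $\mathbf y$.

\medskip
\noindent\emph{Proof of {\rm(ii)}.} Take
\[
\zeta=\min\{1,(C_1t/x_1)^2\}.
\]
Here $C_1$ is so large that $\Omega\subset\{\xi_1<C_1\}$ and $|\cQ|\le C_1\cE/4$. On bounded time intervals, $\cE$ and $\cQ$ are bounded and $\cD_*$ has bounded height. So all integrals converge and there is no flux at infinity.

The derivatives of $\zeta$ are supported in $\{x_1\ge C_1t\}$, where $\mathbf 1_\Omega=0$. There
\[
\cE\,\der_t\zeta+\cQ_1\,\der_1\zeta\le\frac{5}{2t}\,\zeta\cE,\qquad\text{and}\qquad\frac52<\frac{3+\sqrt5}2 .
\]
Since $\frac43+\frac{3+\sqrt5}2<3.952$, the total growth rate is at most $\omega/t$ with $\omega=3.96$, if $\delta$ is small.

The initial energy and \eqref{berr} are at most $C\varrho^2$. By \eqref{r0},
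\[
\int\zeta\big(r_0^2+|m_0|^2\big)\,d\x\le\frac{C\varrho^2t}{t-1}.
\]
Thus, for almost every $t$,
\[
E(t)\le C\varrho^2+\int_1^t\Big(\frac\omega sE(s)+C\varrho\sqrt{\frac s{s-1}}\,\sqrt{E(s)}\Big)ds .
\]
As $\omega>2$, Gronwall's inequality gives $E(t)\le C\varrho^2t^\omega$. Since $w$ is continuous, it follows that
\begin{equation}\label{L2}
\int_{\cD_*(t)}\zeta w^2\,d\x\le C\varrho^2t^{\omega}\qquad\text{for all }t\in(1,T).
\end{equation}

Let $\x$ lie in the closure of $\cD_*(t)$, with $x_1\le Rt$, and let $l=|w(t,\x)|$. Then $l\le Ct$, and $|w|\ge l/2$ on the disc of radius $l/C$ about $\x$. The function $F_*$ is uniformly Lipschitz and $F_*\ge\min\{x_1,t\}/C$. So this disc meets $\cD_*(t)$ in an area at least $l^2/C$. By \eqref{L2}, $l^4\le C_R\varrho^2t^\omega$, that is,
\[
|w|\le C_R\,\varrho^{1/2}\,t^{1-1/100}.
\]
Between the two fronts, $\der_2w$ has a fixed sign on each vertical segment and $1/C\le|\der_2w|\le C$. Moreover, $w=0$ on the upper front. Hence $|F-\bar F|$, and $|w|$ on that segment, are bounded by $C|w(t,x_1,F_*)|$. Undoing the scaling proves (ii).

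\medskip
\noindent\emph{Proof of {\rm(i)}.} Apply (ii) on $(t_0,T)$ for an arbitrary $t_0\in(0,T)$. Since $\varrho\le C$ independently of $t_0$, letting $t_0\to0$ gives $\Phi=\bar\Phi$.

\medskip
\noindent\emph{Proof of {\rm(iii)}.} By (i) we may again take $t_0=1$. Let $a_0=(u_\cO-c_\cO)/2$ and
\[
\zeta=\big(a_0(t-1)-x_1\big)_+ .
\]
On the support of $\zeta$, the solution $\bar\Phi$ is the steady weak shock solution, $v=(u_\cO,0)$, and $r_0$ and $m_0$ vanish. There
\[
\cQ_1\ge(u_\cO-c_\cO-C\delta)\,\cE\ge a_0\cE\qquad\text{in }\cD_*,
\]
so $\cE\,\der_t\zeta+\cQ_1\der_1\zeta\le0$. Since $u_\cO>a_0$, a path that starts in $\{x_1>0\}$ never enters $\{\zeta>0\}$. So \eqref{berr} vanishes, and so does the initial energy. Gronwall's inequality gives $E\equiv0$. Thus $w=0$ in $\cD_*\cap\{\zeta>0\}$. As in the proof of (ii), it follows that $F=\bar F$ and $w=0$ wherever $\zeta>0$. This proves Theorem \ref{T2}. \qed

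\end{document}
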